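# The stratified homotopy hypothesis for conically stratified spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be any poset. We prove that every ∞-category with a conservative functor to $P$ is the exit-path ∞-category of a metrizable, conically stratified space whose strata are absolute neighbourhood retracts. We also prove that the space of stratified maps between any two such spaces is the space of functors over $P$ between their exit-path ∞-categories. So the stratified homotopy hypothesis holds for a class of spaces defined by point-set conditions alone, with their actual mapping spaces. This strengthens theorems of Haine and Waas.

## 1. Introduction

Give a poset $P$ the topology whose open sets are the upward closed sets. A *$P$-space* is a space $X$ with a continuous map $X\to P$, and its fibres $X_p$ are the *strata*. A *$P$-map* is a continuous map over $P$. The Kan complex $\mathrm{Map}_P(X,Y)$ has as $k$-simplices the $P$-maps $X\times|\Delta^k|\to Y$.

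The cone on a space $L$ is $C(L)=\{*\}\sqcup (L\times(0,1))$, where the sets $\{*\}\cup (L\times(0,\varepsilon))$ form a neighbourhood basis at $*$. A *chart of type $p$* in $X$ is an open set $U$ with a $P$-homeomorphism $U\cong Z\times C(L)$, where $L$ is a $P_{>p}$-space and $Z=Z\times\{*\}$ lies over $p$. Following Lurie [HA, A.5.5], $X$ is *conical* if each $x\in X_p$ lies in a chart of type $p$.

Let $S_PX$ be Lurie's simplicial set of exit simplices. If it is a quasicategory, as it is for conical $X$ [HA, A.6.4], we also write $\mathrm{Exit}(X)$ for it. It is then an object of $\mathrm{Str}_P$, the ∞-category of ∞-categories with a conservative functor to $P$.

### Previous results

* Haine [Hai, Theorem 0.1.1], using work of Douteau [Dou], obtains $\mathrm{Str}_P$ from the $P$-spaces $X$ *for which $S_PX$ is a quasicategory*, by inverting the maps that are weak equivalences on strata and homotopy links.
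* Waas [Wa, Theorems A, B and B′] gives the strongest form known to me. He constructs semi-model structures for which $S_P$ is a Quillen equivalence. He deduces that suitable *stratified cell complexes whose exit simplicial set is a quasicategory*, up to stratified homotopy equivalence, model the layered ∞-categories. These are the ∞-categories in which every endomorphism is invertible.
* Actual mapping spaces are known to be correct between triangulable conical spaces (Douteau–Waas [DW, Theorem 1.2]), and more generally from cofibrant to fibrant objects of [Wa]. Over a finite poset, the cofibrant objects include spaces with manifold strata that have stratified mapping cylinder neighbourhoods. Miller [Mi, Theorem 6.3] proved a Whitehead theorem for Quinn's homotopically stratified spaces with finitely many strata.
* Conical stratifications have been constructed in special cases, including certain classifying spaces of acyclic categories [TT] and realizations of locally finite simplicial sets [HE].

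These results do not say which ∞-categories come from conical spaces. Nor do they compute the maps out of a conical space that is not cofibrant up to stratified homotopy. We address both questions.

### New results

Let $\mathbf{Con}_P$ be the simplicial category of metrizable conical $P$-spaces whose strata are ANRs (absolute neighbourhood retracts for metrizable spaces). We regard it as an ∞-category through its coherent nerve.

**Theorem 1.** *For every poset $P$, the functor $\mathrm{Exit}\colon\mathbf{Con}_P\to\mathrm{Str}_P$ is an equivalence of ∞-categories.*

There is no finiteness, countability or chain condition. Theorem 1 is the combination of the next two theorems.

**Theorem 2 (realization).** *Every object of $\mathrm{Str}_P$ is equivalent to $\mathrm{Exit}(X)$ for some $X\in\mathbf{Con}_P$.*

**Theorem 3 (mapping spaces).** *Let $X\in\mathbf{Con}_P$, and let $g\colon P\to Q$ be a map of posets. Let $Y$ be any metrizable $Q$-space such that $S_QY$ is a quasicategory. Then*
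$$\mathrm{Map}_Q(X,Y)\longrightarrow \mathrm{Fun}_{/Q}(S_PX,S_QY)$$
*is a homotopy equivalence.*

**Corollary 4.**

1. *A map in $\mathbf{Con}_P$ that induces weak equivalences on strata and on the homotopy links of pairs $p<q$ is a stratified homotopy equivalence.*
2. *Let $\mathcal M$ be a full subcategory of the metrizable $P$-spaces $Y$ with $S_PY$ a quasicategory. Suppose that $\mathcal M$ contains $\mathbf{Con}_P$ and is closed under $-\times[0,1]$. Then inverting the weak equivalences on strata and links in the ordinary category $\mathcal M$ yields $\mathrm{Str}_P$. This applies to the category of all metrizable conical $P$-spaces.*
3. *Let $P$ vary, and call $X\in\mathbf{Con}_P$ reduced if its strata are nonempty and connected and $p\le q\iff X_p\cap\overline{X_q}\ne\emptyset$. Then $\mathrm{Exit}$ is an equivalence from the reduced spaces, with their spaces of stratified maps, onto the full subcategory of $\mathrm{Cat}_\infty$ of layered ∞-categories.*
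4. *In particular, $\mathrm{Exit}$ embeds the reduced $C^0$-stratified spaces of [AFT], with their spaces of stratified maps, fully faithfully in $\mathrm{Cat}_\infty$.*

Part 4 is Conjecture 0.0.4 of Ayala–Francis–Rozenblyum [AFR] for the actual spaces of stratified maps. It assumes neither triangulations nor mapping cylinder neighbourhoods. This matters because compact $C^0$-stratified spaces can have non-finite exit-path ∞-categories [Vo], and such spaces have no compatible triangulation.

Theorem 1 is not obtained by restricting Waas's equivalence to conical cell complexes. Example 9.1 gives a countable poset none of whose conical models is stratified homotopy equivalent to a cofibrant space.

**Method.** For Theorem 3 we show that $X$ is a stratified homotopy retract of a polyhedron with the *metric* topology. The argument adapts Haver's method [Hav]: a filtration by the size of charts replaces induction on depth. For Theorem 2 we make all automorphism spaces into strict groups and form a classifying space in the style of Milnor [Mn]. To make its strata ANRs, we refine Drinfeld's metric [Dr] to get a product-preserving realization functor from simplicial sets to ANRs.

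## 2. Conventions and quoted results

Products have the ordinary product topology. Write $\mathrm{sd}P$ for the poset of nonempty finite chains in $P$.

For a simplicial complex $K$, let $|K|$ be the set of probability vectors on the vertices whose support is a simplex. It has the weak topology $|K|_w$ and the $\ell^1$ topology $|K|_m$. The latter is also the topology of coordinatewise convergence. The identity $|K|_w\to|K|_m$ is a homotopy equivalence [Dow].

A *$P$-complex* is a simplicial complex with vertices labelled by $P$ so that the labels of each simplex form a chain. We stratify $|K|$ by the largest label in the support. Ordering the vertices compatibly with the labels makes $K$ a simplicial set over $P$, with stratified realization $|K|_w$. The chains of $P$ form a $P$-complex, with realization $|P|$ and closed simplices $|\Sigma|$ for $\Sigma\in\mathrm{sd}P$.

For a simplicial set $A$ over $P$ there is an adjunction isomorphism $\mathrm{Map}_P(|A|,Y)\cong\mathrm{Map}_P(A,S_PY)$. We use the following results.

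**(Q1)** [Hai, Theorems 0.2.2, 0.2.3 and 1.1.7]. Simplicial sets over $P$ carry a simplicial model structure, the *Joyal–Kan* structure, which presents $\mathrm{Str}_P$. All objects are cofibrant, and the fibrant objects are the quasicategories conservative over $P$. The functor
$$\mathrm{Str}_P\to\mathrm{Fun}((\mathrm{sd}P)^{op},\mathrm{Gpd}_\infty),\qquad \mathcal C\mapsto(\Sigma\mapsto\mathrm{Fun}_{/P}(\Sigma,\mathcal C))$$
is fully faithful, a result of Barwick–Glasman–Haine. Equivalences in $\mathrm{Str}_P$ are detected by the chains with at most two elements.

**(Q2)** [Wa, Theorem A], building on [DW, Theorems 1.1 and 1.3]. The unit $A\to S_P|A|$ is a Joyal–Kan equivalence for every $A$. If a $P$-map $f$ induces weak equivalences on $\mathrm{Map}_P(|\Sigma|,-)$ for all $\Sigma\in\mathrm{sd}P$, then $S_Pf$ is a Joyal–Kan equivalence. (Passing to numerically generated topologies changes none of these simplicial sets.)

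**(Q3)** If $\mathcal V$ is a cofibrant simplicial category and $\pi_0\mathcal V$ is a groupoid, then the degreewise groupoid completion $\mathcal V\to\mathcal V[\mathcal V^{-1}]$ is a weak equivalence [DK, 9.5]. The model category of simplicial categories is left proper [HTT, A.3.2.4].

**(Q4)** The complete Segal space of the coherent nerve of a fibrant simplicial category is the completion of its levelwise nerve [Ar]. A fully faithful, essentially surjective map of Segal spaces induces an equivalence of completions [Re, Theorem 7.7].

Call a space *good* if it is metrizable, locally contractible and countable-dimensional. Locally contractible means that every neighbourhood of a point contains a smaller one that is null-homotopic in it. Countable-dimensional means a countable union of finite-dimensional subspaces.

**(Q5)** Every good space is an ANR. This is Gresham's extension [Gr] of Haver's theorem [Hav]; see also [Sa, Chapter 6].

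Metric polyhedra $|K|_m$ are good. So are finite products of good spaces, and total spaces of fibre bundles with good base and fibre. For bundles, trivialize over a locally finite closed cover of the base and apply the locally finite sum theorems for metrizability and dimension [Sa].

## 3. The Milnor realization of a diagram

Let $N\colon(\mathrm{sd}P)^{op}\to\mathrm{Top}$ be a functor. Put
$$\langle N\rangle=\{(t,a): t\in|P|,\ a\in N(\operatorname{supp}t)\}.$$
On the set $U_\Sigma=\{(t,a):\Sigma\subset\operatorname{supp}t\}$, restriction gives a map $\pi_\Sigma\colon U_\Sigma\to N(\Sigma)$. Give $\langle N\rangle$ the coarsest topology for which $t\colon\langle N\rangle\to|P|_m$ and all the $\pi_\Sigma$ are continuous. It is a $P$-space via $t$.

If $\xi=(t,a)$ and $\operatorname{supp}t'\subset\operatorname{supp}t$, write $t'\cdot\xi=(t',a|_{\operatorname{supp}t'})$. This operation is jointly continuous on its domain, because $\pi_\Sigma(t'\cdot\xi)=\pi_\Sigma(\xi)$ whenever the left side is defined.

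**Lemma 3.1.** *If every $N(\Sigma)$ is good, then $\langle N\rangle$ is metrizable and its strata are good.*

*Proof.* Choose metrics $d_\Sigma\le1$ on the $N(\Sigma)$, and put $t_\Sigma=\prod_{p\in\Sigma}t_p$. Define
$$D(\xi,\xi')=\sum_\Sigma\Big(|t_\Sigma-t'_\Sigma|+\min(t_\Sigma,t'_\Sigma)\,d_\Sigma(\pi_\Sigma\xi,\pi_\Sigma\xi')\Big).$$
The sum is finite, and each summand is pulled back from the standard metric on a cone. So $D$ is a metric, and $D$-convergence implies convergence in $\langle N\rangle$.

Conversely, let $\xi'\to\xi$ in $\langle N\rangle$. The finitely many terms with $\Sigma\subset\operatorname{supp}t$ tend to $0$. The other terms sum to at most $3\sum_{p\notin\operatorname{supp}t}t'_p$, since $\prod_q(1+t'_q)\le3$. This also tends to $0$. Thus $D$ defines the topology.

The subspace on which the support has $n$ elements is the topological sum of the spaces $\operatorname{int}|\Sigma|\times N(\Sigma)$ with $\#\Sigma=n$. Hence $\langle N\rangle$ and its strata are countable-dimensional.

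A point $(t,a)$ with support $\Sigma$ has basic neighbourhoods $\{\xi'\in U_\Sigma:\|t'-t\|_1<\varepsilon,\ \pi_\Sigma\xi'\in V\}$, where $V$ is a neighbourhood of $a$. Intersect such a set with the stratum of $(t,a)$. The homotopy $((1-r)t'+rt)\cdot\xi'$ deforms this intersection, within itself, onto $\{t\}\times V$. So the strata are locally contractible. ∎

The next lemma is an analogue for this topology of the link computations in [Dou, DW].

**Lemma 3.2.** *For every $N$ and $\Sigma$, the natural map*
$$\iota\colon\mathrm{Sing}\,N(\Sigma)\to\mathrm{Map}_P(|\Sigma|,\langle N\rangle),\qquad \iota(a)(s)=(s,a|_{\operatorname{supp}s}),$$
*is a weak equivalence.*

*Proof.* Let $\Sigma=\{p_0<\dots<p_n\}$. Let $\Delta=|\Sigma|$ have vertices $e_i$ and strata $\Delta_i$; each $\Delta_i$ is convex. Let $f\colon\Delta\times D^k\to\langle N\rangle$ be a $P$-map with $f(-,z)=\iota(a(z))$ for $z\in\partial D^k$. We deform $f$ into the image of $\iota$ relative to $\partial D^k$.

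By compactness of $D^k$, the set $W_i=\{s: t_{p_i}(f(s,z))>0\text{ for all }z\}$ is open. It contains $\Delta_i$. We construct a $P$-map $\lambda\colon\Delta\to\Delta$ with
$$\lambda(\Delta_j)\subset W_0\cap\dots\cap W_j\quad\text{for all }j.$$
Put $\lambda(e_0)=e_0$, and suppose $\lambda$ is defined on the face $[e_0,\dots,e_{j-1}]$. Let $q$ be the affine retraction of $[e_0,\dots,e_j]$ onto that face with $q(e_j)=e_{j-1}$. Extend $\lambda$ by
$$\lambda(s)=(1-\eta)\lambda(qs)+\eta e_j,\qquad \eta=\tfrac14s_j\min\Big\{1,\operatorname{dist}_{\ell^1}\Big(\lambda(qs),\Delta\setminus\bigcap_{i<j}W_i\Big)\Big\}.$$
If $s_j>0$, then $qs\in\Delta_{j-1}$, so $\eta>0$. Hence $\lambda(s)\in\Delta_j\cap\bigcap_{i<j}W_i$, as required.

Put $f'(s,z)=f(\lambda s,z)$. For $s\in\Delta_j$, the support of $t(f'(s,z))$ contains $p_0,\dots,p_j$ and has maximum $p_j$. So the following three homotopies, with parameter $r\in[0,1]$, are defined and preserve strata:
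$$f((1-r)s+r\lambda s,z),\qquad \big((1-r)\,t(f'(s,z))+rs\big)\cdot f'(s,z),\qquad s\cdot f'((1-r)s+re_n,z).$$
Their concatenation joins $f$ to $\iota(\bar a)$, where $\bar a(z)=\pi_\Sigma f'(e_n,z)$.

For $z\in\partial D^k$, the concatenation has the form $\iota(a(z))\circ g_r$, where $g_r$ is a loop of $P$-maps $\Delta\to\Delta$ based at the identity. These maps form a convex set, so the loop contracts. The homotopy extension property now gives a homotopy relative to $\partial D^k$. ∎

## 4. Metric polyhedra

Let $K$ be a $P$-complex.

**Lemma 4.1.** *The map $K\to S_P|K|_m$ is a Joyal–Kan equivalence.*

*Proof.* Let $K_p$ be the full subcomplex on the vertices labelled $p$. Let $N_K(\Sigma)\subset\prod_{p\in\Sigma}|K_p|_m$ consist of the tuples $(y_p)$ whose supports together form a simplex. Then $(t,(y_p))\mapsto\sum t_py_p$ is a homeomorphism $\langle N_K\rangle\cong|K|_m$.

Compact subsets of $|K|_w$ lie in finite subcomplexes $K'$, on which the two topologies agree. By (Q2) and Lemma 3.2, it therefore suffices to show that
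$$\operatorname{colim}_{K'}\mathrm{Sing}\,N_{K'}(\Sigma)\to\mathrm{Sing}\,N_K(\Sigma)$$
is a weak equivalence.

Use the standard map that sends $y$ to the normalization of $\big(\max\{0,\,y_v-\frac12\max_wy_w\}\big)_v$. It is continuous, does not enlarge supports, and sends a neighbourhood of $y$ into the simplex $|\operatorname{supp}y|$. Applied in each factor, it carries any compact subset of $N_K(\Sigma)$ into some $N_{K'}(\Sigma)$. The linear homotopy from the identity to this map preserves every $N_{K'}(\Sigma)$. This proves the claim. ∎

**Lemma 4.2.** *Let $\rho$ be a pseudometric on $|K|$ that is continuous on each closed simplex. There is a continuous map $h\colon|K|_m\to|K|_m$ with $\operatorname{supp}h(x)=\operatorname{supp}x$ that is also continuous as a map $|K|_m\to(|K|,\rho)$.*

*Proof.* After adding the $\ell^1$ metric to $\rho$, it suffices to prove continuity with respect to $\rho$. Write $x=\sum_\tau s_\tau(x)b_\tau$ in the barycentric subdivision, where $b_\tau$ is the barycentre of $\tau$. Explicitly,
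$$s_\tau(x)=\#\tau\cdot\max\{0,\ \min_{v\in\tau}x_v-\sup_{v\notin\tau}x_v\}.$$
These functions are continuous on $|K|_m$ and sum to $1$. The $\tau$ with $s_\tau(x)>0$ form a chain with largest element $\operatorname{supp}x$.

By uniform continuity on $|\tau|$, choose a continuous $\gamma_\tau\colon[0,1]\to[0,1]$, positive on $(0,1]$, such that
$$y,y'\in|\tau|,\quad\|y-y'\|_1\le\gamma_\tau(s)\quad\Longrightarrow\quad\rho(y,y')\le s.$$
Put $m_\tau(x)=s_\tau(x)\gamma_\tau(s_\tau(x))$ and $h(x)=\sum m_\tau(x)b_\tau\big/\sum m_\tau(x)$. This map preserves supports.

Let $x\to x_0$ and $\sigma=\operatorname{supp}x_0$. Eventually $m_\sigma(x)\ge\kappa$ for a fixed $\kappa>0$. Also
$$\theta(x):=\sum_{\tau\not\subset\sigma}s_\tau(x)=1-\sum_{\tau\subset\sigma}s_\tau(x)\to0.$$
The chain of $x$ then contains $\sigma$ and continues $\sigma=\tau_0\subsetneq\dots\subsetneq\tau_l$. Let $y_i$ be the normalization of $\sum_{\tau\subset\tau_i}m_\tau(x)b_\tau$, so that $y_l=h(x)$. Once $\theta(x)\le\kappa/2$, we have
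$$\|y_i-y_{i-1}\|_1\le2m_{\tau_i}(x)/\kappa\le\gamma_{\tau_i}(s_{\tau_i}(x)).$$
Hence $\rho(h(x),y_0)\le\theta(x)\to0$. Finally $y_0\to h(x_0)$ in the fixed simplex $|\sigma|$. ∎

Note that the linear homotopy $h_r$ from the identity to $h$ preserves supports and is continuous for both topologies on $|K|$.

**Lemma 4.3.** *If $Y$ is a metrizable $P$-space, the inclusion $\mathrm{Map}_P(|K|_m,Y)\subset\mathrm{Map}_P(|K|_w,Y)$ is a homotopy equivalence.*

*Proof.* Let $F\colon|K|_w\times D^k\to Y$ be a $P$-map that is continuous on $|K|_m\times\partial D^k$. Apply Lemma 4.2 to $\rho(x,x')=\sup_zd_Y(F(x,z),F(x',z))$. Then $F(h_r(x),z)$ is a homotopy through maps of the same kind. Its end is continuous on $|K|_m\times D^k$. So all relative homotopy sets vanish. ∎

## 5. Domination by a metric polyhedron

**Proposition 5.1.** *For every $X\in\mathbf{Con}_P$ there are a $P$-complex $K$ and $P$-maps $X\to|K|_m\to X$ whose composite is $P$-homotopic to the identity.*

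*Proof.* Fix a metric $d$ on $X$. Choose a well-ordered family of charts $U_\alpha\cong Z_\alpha\times C(L_\alpha)$, of types $p_\alpha$, such that the $Z_\alpha$ cover $X$. Each $Z_\alpha=U_\alpha\cap X_{p_\alpha}$ is closed in $U_\alpha$. It is an ANR because it is open in a stratum.

**Step 1: coning operations.** By the Arens–Eells theorem, embed $Z_\alpha$ isometrically as a closed subset of a normed space $E_\alpha$. Choose a retraction $R_\alpha\colon G_\alpha\to Z_\alpha$ of an open neighbourhood. Let $D_\alpha\subset E_\alpha\times X$ be the open set of pairs $(e,x')$ such that $x'=(z,w)\in U_\alpha$ and the segment $[e,z]$ lies in $G_\alpha$. Define
$$c_\alpha\colon D_\alpha\times[0,1]\to X,\qquad c_\alpha(e,(z,w),r)=\big(R_\alpha((1-r)e+rz),\ rw\big),$$
where $rw$ denotes scaling in the cone. This map is continuous and has the following properties.

* $c_\alpha(e,x',0)=R_\alpha(e)$ and $c_\alpha(e,x',1)=x'$.
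* For $r>0$, the point $c_\alpha(e,x',r)$ lies in the stratum of $x'$.
* $c_\alpha(z,z,r)=z$ for $z\in Z_\alpha$.

**Step 2: a closed filtration.** Let $\alpha(x)$ be the least $\alpha$ with $x\in Z_\alpha$. Put $F_0=\emptyset$ and
$$F_n=\{x:B(x,1/n)\subset U_{\alpha(x)}\}\qquad(n\ge1).$$
These sets increase and cover $X$. We claim that
$$x,y\in F_n,\quad d(x,y)<1/n\quad\Longrightarrow\quad\alpha(x)=\alpha(y).\tag{1}$$
Indeed, each point lies in the chart of the other, so the two lie in the same stratum. Thus $y\in Z_{\alpha(x)}$ and $x\in Z_{\alpha(y)}$, and minimality gives (1).

Each $F_n$ is closed. To see this, let $x_j\in F_n$ converge to $x$. By (1) we may assume that $\alpha(x_j)=\alpha$ is constant. Then $B(x,1/n)\subset U_\alpha$ and $x\in Z_\alpha$, so $\alpha(x)\le\alpha$. The set $Z_{\alpha(x)}$ is open in $X_{p_\alpha}$, so it eventually contains $x_j$. Hence $\alpha(x)=\alpha$ and $x\in F_n$.

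Put $O_n=X\setminus F_{n-1}$ and $A_n=F_n\setminus F_{n-1}$.

**Step 3: covers.** We construct inductively families $\{W_v\}_{v\in I_n}$ of open sets, together with points $z_v\in A_n$ and numbers $\delta_v>0$. The $n$th family will cover $A_n$, be locally finite in $O_n$, and have closures contained in $O_n$. We call $n$ the *level* of $v\in I_n$.

Given the levels below $n$, put
$$\varepsilon_n(x)=\min\Big(\{1,\ d(x,F_{n-1})\}\cup\{\delta_v: v\text{ has level}<n,\ x\in\overline{W_v}\}\Big).$$
This function is locally bounded away from $0$ on $O_n$. For $z\in A_n$ and $\alpha=\alpha(z)$, choose $0<\delta(z)<1/(2n)$ such that the closed $\delta(z)$-ball about $z$ lies in $O_n$ and the following holds.

> $(*)$ If $d(x,z)\le\delta(z)$, $d(x',z)\le2\delta(z)$ and $\|e-z\|\le2\delta(z)$, then $(e,x')\in D_\alpha$ and $d(c_\alpha(e,x',r),x)\le\varepsilon_n(x)$ for all $r$.

This is possible because $c_\alpha(z,z,r)=z$ and $[0,1]$ is compact.

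The open sets $O_{n+1}$ and $B(z,\delta(z))$, for $z\in A_n$, cover $O_n$. Choose a locally finite partition of unity on $O_n$ subordinate to this cover. Let $\{g_v\}_{v\in I_n}$ be its members that do not vanish identically on $A_n$, and put $W_v=\{g_v>0\}$. Choose $z_v\in A_n$ with $W_v\subset B(z_v,\delta(z_v))$, and put $\delta_v=\delta(z_v)$. This completes the induction. Note that $\varepsilon_{n+1}\le\varepsilon_n$.

**Step 4: the complex.** Put $\sigma(x)=\{v:x\in\overline{W_v}\}$. If $x\in A_n$, this set contains only vertices of level $\le n$, and so it is finite. Let $K$ consist of the nonempty subsets of the sets $\sigma(x)$. Label $v$ by the stratum $p(v)$ of $z_v$.

Let $v,w\in\sigma(x)$. If they have the same level, then $\alpha(z_v)=\alpha(z_w)$ by (1). Suppose instead that $w$ has level $n$ and $v$ has smaller level. Then $(*)$ with $e=x'=z=z_w$ gives $d(z_w,x)\le\varepsilon_n(x)\le\delta_v$. So $d(z_w,z_v)\le2\delta_v$, whence $z_w\in U_{\alpha(z_v)}$ and $p(v)\le p(w)$. Thus $K$ is a $P$-complex, and on each simplex the labels increase weakly with the level.

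For $v\in I_n$ put $f_v=2^{-n}\min\{1,d(-,F_{n-1})\}\,g_v$, extended by zero. Each $f_v$ is continuous, and $f=\sum_vf_v$ is continuous and positive. So
$$\phi=(f_v/f)_v\colon X\to|K|_m$$
is continuous, and $\phi(x)\in|\sigma(x)|$.

The map $\phi$ preserves strata. Indeed, let $x\in X_p\cap A_n$. Every $v\in\sigma(x)$ has $x\in U_{\alpha(z_v)}$, so $p(v)\le p$. Some $v\in I_n$ has $x\in W_v$, and for this vertex $p(v)=p$ by (1).

**Step 5: iterated coning.** Let $\sigma$ be a simplex of $K$ or the empty set. Let $\sigma^+=\sigma\sqcup\{\infty\}$, where $\infty$ is a new vertex. We define an open set $\Omega_\sigma\subset X$ and a continuous map $\Psi_\sigma\colon|\sigma^+|\times\Omega_\sigma\to X$ by induction on the number of levels in $\sigma$.

Put $\Omega_\emptyset=X$ and $\Psi_\emptyset(\infty,x')=x'$. Otherwise write $\sigma=\sigma_0\sqcup\sigma_1$, where $\sigma_0$ consists of the vertices of least level. These have a common index $\alpha=\alpha(z_v)$. For $y_0\in|\sigma_0|$ put $e(y_0)=\sum_v(y_0)_vz_v\in E_\alpha$. Let $\Omega_\sigma$ be the set of $x'\in\Omega_{\sigma_1}$ such that
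$$(e(y_0),\Psi_{\sigma_1}(y_1,x'))\in D_\alpha\quad\text{for all }y_0\in|\sigma_0|,\ y_1\in|\sigma_1^+|.$$
It is open by compactness. Define
$$\Psi_\sigma((1-r)y_0+ry_1,x')=c_\alpha\big(e(y_0),\Psi_{\sigma_1}(y_1,x'),r\big).$$
By Step 1 this is well defined at $r=0$ and $r=1$. It is continuous because the join map $|\sigma_0|\times|\sigma_1^+|\times[0,1]\to|\sigma^+|$ is a proper surjection.

The same induction gives the following three properties.

(a) If $\tau\subset\sigma$, then $\Omega_\sigma\subset\Omega_\tau$, and $\Psi_\sigma$ agrees with $\Psi_\tau$ on $|\tau^+|\times\Omega_\sigma$. We therefore drop the subscript.

(b) If $y_\infty>0$, then $\Psi(y,x')$ lies in the stratum of $x'$. If $y_\infty=0$, then $\Psi(y,x')$ is independent of $x'$ and lies in the stratum of $y\in|K|$.

(c) Let $\sigma=\mu\sqcup\nu$, where all levels in $\mu$ are less than all levels in $\nu$. For $y'\in|\mu^+|$ and $y''\in|\nu^+|$, let $y'[y'']\in|\sigma^+|$ be obtained from $y'$ by substituting $y''$ for the vertex $\infty$. If $x'\in\Omega_\sigma$, then $\Psi(y'',x')\in\Omega_\mu$ and
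$$\Psi(y'[y''],x')=\Psi(y',\Psi(y'',x')).$$

The key estimate is this:

(d) If $\sigma\subset\sigma(x)$ and all levels in $\sigma$ are $\ge n$, then $x\in\Omega_\sigma$ and $d(\Psi(y,x),x)\le\varepsilon_n(x)$ for all $y\in|\sigma^+|$.

It is trivial for $\sigma=\emptyset$. Otherwise let $m\ge n$ be the level of $\sigma_0$, and choose $v\in\sigma_0$ with $\delta_v$ maximal. Every $w\in\sigma_0$ has $d(z_w,z_v)\le2\delta_v$, so $\|e(y_0)-z_v\|\le2\delta_v$. By induction, $x'=\Psi(y_1,x)$ satisfies $d(x',x)\le\varepsilon_{m+1}(x)\le\delta_v$, so $d(x',z_v)\le2\delta_v$. Now $(*)$ at $z_v$ and the inequality $\varepsilon_m\le\varepsilon_n$ give (d).

In particular every $\Omega_\sigma$ is nonempty. By (a) and (b), the maps $\Psi$ with $y_\infty=0$ assemble to a $P$-map $\psi\colon|K|_w\to X$. Apply Lemma 4.2 to $\rho(y,y')=d(\psi y,\psi y')$. We obtain a support-preserving $h$ such that $\psi h\colon|K|_m\to X$ is continuous.

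**Step 6: the homotopy.** Define
$$H(x,r)=\Psi\big((1-r)\,h\phi(x)+r\infty,\ x\big).$$
It is defined by (d), preserves strata by (b), and runs from $\psi h\phi$ to the identity. It remains to prove continuity at a point $(x_0,r_0)$, say with $x_0\in A_n$.

By local finiteness, for $x$ near $x_0$ all vertices of $\sigma(x)$ of level $\le n$ belong to $\sigma(x_0)$. Let $y'(x,r)\in|\sigma(x_0)^+|$ be obtained from $(1-r)h\phi(x)+r\infty$ by moving to $\infty$ the weight of all vertices of level $>n$. It depends continuously on $(x,r)$. By (c) and (d),
$$H(x,r)=\Psi(y'(x,r),x'')\quad\text{for some }x''\text{ with}\quad d(x'',x)\le\varepsilon_{n+1}(x)\le d(x,F_n)\le d(x,x_0).$$
So $x''\to x_0$ as $x\to x_0$. The set $\Omega_{\sigma(x_0)}$ is an open neighbourhood of $x_0$, and $\Psi_{\sigma(x_0)}$ is continuous. Hence $H(x,r)\to H(x_0,r_0)$. ∎

## 6. Proof of Theorem 3

The pullback $B=P\times_QS_QY$ is Joyal–Kan fibrant over $P$. For every $P$-space $X'$ we have the comparison map
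$$\theta_{X'}\colon\mathrm{Map}_Q(X',Y)\to\mathrm{Map}_Q(S_PX',S_QY)=\mathrm{Map}_P(S_PX',B).$$
It is natural in $X'$, and both sides send $P$-homotopies to homotopies.

First let $X'=|K|_m$ for a $P$-complex $K$. By Lemma 4.1 and (Q1), the restriction
$$\mathrm{Map}_P(S_P|K|_m,B)\to\mathrm{Map}_P(K,B)=\mathrm{Map}_Q(|K|_w,Y)$$
is an equivalence. Its composite with $\theta_{|K|_m}$ is the inclusion of Lemma 4.3, for $K$ regarded as a $Q$-complex. So $\theta_{|K|_m}$ is an equivalence.

By Proposition 5.1, $\theta_X$ is a retract of some $\theta_{|K|_m}$ in the homotopy category of Kan complexes. It is therefore an equivalence. ∎

## 7. A product-preserving realization by ANRs

In this section $K$ and $L$ are simplicial sets, and $|K|$ has its usual CW topology.

**Proposition 7.1.** *There is a functor $K\mapsto\|K\|$ from simplicial sets to good spaces that preserves finite products, together with a natural bijective weak equivalence $|K|\to\|K\|$.*

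*Proof.* We may assume that $K$ is nonempty.

**Drinfeld's metric.** We recall the description in [Dr, §1]. A point of $|K|$ is represented by a partition of $[0,1]$ into $n+1$ intervals together with an $n$-simplex of $K$. The lengths of the intervals are the barycentric coordinates, and refining the partition applies degeneracies. Represent $u$ and $v$ over a common partition. Then $d(u,v)$ is the least total length of a set of intervals whose deletion makes the corresponding faces equal.

This is a metric bounded by $1$, and it induces the usual topology when $K$ is finite. The following properties are immediate from the definition.

* **(D1)** Simplicial maps are $1$-Lipschitz, and injective ones are isometric.
* **(D2)** Under the bijection $|K\times L|=|K|\times|L|$, we have $\max(d_K,d_L)\le d_{K\times L}\le d_K+d_L$.
* **(D3)** For $\sigma\in K_n$, we have $d((\sigma,t),(\sigma,t'))\le n\|t-t'\|_1$.
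* **(D4)** If $d((\sigma,t),(\tau,t'))<\min_it_i$, then $\sigma$ lies in the simplicial subset generated by $\tau$. Indeed, the undeleted set meets every interval of $t$.

Let $K^n\subset|K|$ be the $n$-skeleton, topologized by $d$. Put $\rho_n(u)=d(u,K^n)$. By (D4), the open $n$-cells are open in $K^n$, their barycentres form a closed set, and
$$\rho_{n-1}(\sigma,t)\ge\min_it_i\quad\text{for nondegenerate }\sigma\in K_n.\tag{2}$$
By (D1) each open cell has its Euclidean topology.

**The topology.** The metric $d$ alone makes high-dimensional cells too small, so we refine it. For integers $a\ge1$ put
$$d_a(u,v)=\sup_{n\ge0}a^{n^2}|\rho_n(u)-\rho_n(v)|,\qquad w_a(u)=\sup_{n\ge0}a^{n^2}\rho_n(u).$$
These are finite, since $\rho_n(u)=0$ for large $n$. Let $\|K\|$ be the set $|K|$ with the metrizable topology defined by $d$ and all the $d_a$. Then
$$u_j\to u\text{ in }\|K\|\iff d(u_j,u)\to0\ \text{ and }\ \sup_jw_a(u_j)<\infty\text{ for every }a.\tag{3}$$
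The forward implication is clear. The converse follows from
$$a^{n^2}|\rho_n(u_j)-\rho_n(u)|\le\min\big\{a^{n^2}d(u_j,u),\ 2^{-n^2}(w_{2a}(u_j)+w_{2a}(u))\big\}.$$

By (3), each $K^n$ is a subspace of $\|K\|$. Hence $|K|\to\|K\|$ is continuous. Also $\|K\|$ is countable-dimensional, since $K^n\setminus K^{n-1}$ is a topological sum of open $n$-cells. Simplicial maps do not increase $d$ or $w_a$, so $\|{-}\|$ is a functor.

For products, (D2) gives $\rho_{2n+1}(u,v)\le\rho_{2n}(u,v)\le\rho_n(u)+\rho_n(v)$. Therefore
$$w_a(u,v)\le a+w_{a^9}(u)+w_{a^9}(v).$$
By (3), the bijection $\|K\times L\|\to\|K\|\times\|L\|$ is a homeomorphism.

**Radial deformations.** For $n\ge1$, let $Y_n\subset K^n$ be the open complement of the barycentres of the $n$-cells. Let $h^n$ be the linear radial deformation of $Y_n$ onto $K^{n-1}$.

It is continuous for $d$. Indeed, let $u_j\to u$ in $Y_n$. The cells of $u_j$ and $u$ generate a finite simplicial subset. With the cell of $u$ marked, these subsets fall into finitely many isomorphism classes. By (D1), we may split the sequence and transport each part into one finite simplicial set, where continuity is standard.

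Radial projection moves a point $t$ of the standard $n$-simplex by at most $2(n+1)\min_it_i$ in the $\ell^1$ norm. By (D3) and (2), $h^n$ moves any point $u$ by at most $2n(n+1)\rho_{n-1}(u)$.

The *track* of $u$ is the path obtained by applying $\dots,h^3,h^2,h^1$ in this order, stopping if a barycentre makes the next deformation undefined. All but finitely many of these deformations fix $u$. Let $e_n$ be the largest $d$-distance from $u$ of a point reached using only the $h^k$ with $k>n$. Then $e_n=0$ for large $n$, and
$$e_{n-1}\le e_n+2n(n+1)(\rho_{n-1}(u)+e_n)\le5^n(e_n+\rho_{n-1}(u)).$$
Since $5^{(k+1)(k+2)/2}\le5\cdot125^{k^2}$, it follows that for every $a\ge1$
$$e_n\le\eta_n(u):=\sum_{k\ge n}5^{(k+1)(k+2)/2}\rho_k(u)\le10\,(2a)^{-n^2}w_{250a}(u).\tag{4}$$
Any point $u'$ of the track either lies in $K^n$ or is within $e_n$ of $u$. Hence
$$\rho_n(u')\le2\eta_n(u)\ \text{ for all }n,\qquad w_a(u')\le20\,w_{250a}(u).\tag{5}$$

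Let $V_m$ be the set of points whose track reaches $K^m$. The barycentre of an $n$-cell has $\rho_{n-1}\ge1/(n+1)$ by (2). So (4) and (5) show that any set on which $w_{250}$ is bounded lies in $V_m$ for all large $m$. This applies to compact sets, since $w_{250}$ is continuous.

Define $H^m\colon V_m\times[0,1]\to\|K\|$ by running $h^{m+i}$ during the time interval $[2^{-i},2^{1-i}]$, for $i\ge1$, with $H^m(u,0)=u$. It deforms $V_m$ into $K^m$ and fixes $K^m$.

We claim that $V_m$ is open and $H^m$ is continuous. Let $u_j\to u\in V_m$ and $r_j\to r$. Choose $k\ge m$ with $u\in K^k$ and all $u_j\in V_k$. Since $\rho_l(u)=0$ for $l\ge k$, we have
$$\eta_k(u_j)\le10\,d_{250}(u_j,u)\to0.$$
So the tracks of the $u_j$, up to their arrival in $K^k$, converge uniformly to $u$ for $d$. What remains is the finite list $h^k,\dots,h^{m+1}$ of $d$-continuous deformations with open domains. Hence $u_j\in V_m$ eventually, and $H^m(u_j,r_j)\to H^m(u,r)$ for $d$. By (5) and (3), this convergence holds in $\|K\|$.

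**Local contractibility.** Let $u$ lie in an open $m$-cell, and let $U$ be a neighbourhood of $u$. Choose a Euclidean ball about $u$ in this cell that lies in $U$. It is open in $K^m$. Since $H^m$ fixes $u$, it deforms a small neighbourhood of $u$, within $U$, into this ball. So $\|K\|$ is locally contractible, and hence good.

**Weak equivalence.** We show by induction on $n$ that the identity from the CW $n$-skeleton to $K^n$ is a weak equivalence. Both spaces are discrete for $n=0$. For $n\ge1$, use the open cover by $Y_n$ and the union of the open $n$-cells. In both topologies $Y_n$ deformation retracts to the previous skeleton. The two topologies agree on the other open set and on the intersection. The gluing theorem for weak equivalences completes the induction.

Finally, for all large $m$, the homotopy $H^m$ deforms any given compact subset of $\|K\|$ into $K^m$ while fixing $K^m$. So $\pi_*\|K\|=\operatorname{colim}_m\pi_*K^m=\pi_*|K|$. ∎

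## 8. Proof of Theorem 2

Let $\mathcal C\to P$ be a conservative functor from a quasicategory.

**Step 1: reduction to connected fibres.** The isomorphism classes of objects of $\mathcal C$ form a poset $P'$, ordered by the existence of a morphism. The functor $\mathcal C\to P'$ is conservative, and $P'\to P$ is strictly increasing.

Suppose that $X\in\mathbf{Con}_{P'}$ realizes $\mathcal C$ over $P'$. Its charts remain charts over $P$. Each $P$-stratum is a topological sum of $P'$-strata, because $X_{p'}=X_p\cap X_{\ge p'}$ when $p'$ lies over $p$. Thus $X\in\mathbf{Con}_P$. The strata of a stratified simplex are connected, so $S_PX=S_{P'}X$.

We may therefore assume that the fibres $\mathcal C_p$ are nonempty and connected. Passing to an equivalent full subcategory, we assume that each has exactly one vertex.

**Step 2: strict automorphism groups.** Let $\mathfrak C$ be the left adjoint of the coherent nerve. The simplicial category $\mathcal V=\mathfrak C[\coprod_p\mathcal C_p]$ is cofibrant, $\pi_0\mathcal V$ is a groupoid, and $\mathcal V\to\mathfrak C[\mathcal C]$ is a cofibration. By (Q3), the map
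$$\mathfrak C[\mathcal C]\to\mathcal A:=\mathfrak C[\mathcal C]\sqcup_{\mathcal V}\mathcal V[\mathcal V^{-1}]$$
is a weak equivalence over $P$. Since $P$ is a poset, every endomorphism in $\mathcal A$ is a composite of morphisms from $\mathcal V[\mathcal V^{-1}]$. So each $\mathcal A(p,p)$ is a simplicial group.

Apply Proposition 7.1 to the mapping complexes of $\mathcal A$. We obtain a topological category $\mathcal T$ with object set $P$ that presents $\mathcal C$. Its mapping spaces $T_{pq}$ are good, and each $G_p=T_{pp}$ is a topological group.

**Step 3: spaces of objects.** For each $p$, choose a metric polyhedron $B_p$ with a weak equivalence to Milnor's classifying space $BG_p$ [Mn]. Pulling back the universal bundle gives a locally trivial principal $G_p$-bundle $E_p\to B_p$ with $E_p$ weakly contractible. Write $E_b$ for the fibre over $b$.

Define a category $\mathcal B$, internal to spaces, with object space $\coprod_pB_p$. A morphism from $b\in B_p$ to $b'\in B_q$ is a function $m\colon E_b\times E_{b'}\to T_{pq}$ satisfying
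$$m(eg,e'g')=g'^{-1}\,m(e,e')\,g.$$
Composition is given by $(m'm)(e,e'')=m'(e',e'')\,m(e,e')$, which is independent of $e'$. Evaluation at local sections topologizes the morphisms as a fibre bundle over $B_p\times B_q$ with fibre $T_{pq}$.

Because these are fibre bundles, the nerve of $\mathcal B$ is a Segal space with mapping spaces $T_{pq}$. Its space of equivalences is $\coprod_p(E_p\times E_p)/G_p$. This is a bundle over $\coprod_pB_p$ with weakly contractible fibres, so the Segal space is complete.

Choosing a point in each $E_p$ gives a fully faithful, essentially surjective functor $\mathcal T\to\mathcal B$ over $P$. By (Q4), the nerve of $\mathcal B$ is the complete Segal space of $\mathcal C$.

For $\Sigma=\{p_0<\dots<p_n\}$, let $N(\Sigma)$ be the space of strings $b_0\to\dots\to b_n$ in $\mathcal B$ with $b_i\in B_{p_i}$. This is the part of the nerve lying over $\Sigma$. We therefore have an equivalence of presheaves on $\mathrm{sd}P$:
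$$\mathrm{Sing}\,N(\Sigma)\simeq\mathrm{Fun}_{/P}(\Sigma,\mathcal C).\tag{6}$$
Each $N(\Sigma)$ is good, being a bundle over $\prod_iB_{p_i}$ with fibre $\prod_iT_{p_{i-1}p_i}$.

Put $X=\langle N\rangle$. By Lemma 3.1 and (Q5), it is metrizable with ANR strata.

**Step 4: $X$ is conical.** Let $x\in X_p$ and $b=\pi_{\{p\}}(x)\in B_p$. A section of $E_p$ over an open neighbourhood $V$ of $b$ gives a continuous family of isomorphisms $\vartheta_v\colon b\to v$ in $\mathcal B$, for $v\in V$.

For a chain $\Sigma_+\subset P_{>p}$, let $N^b(\Sigma_+)\subset N(\{p\}\cup\Sigma_+)$ be the space of strings starting at $b$. Cut a string through $v\in V$ at $v$, and precompose the upper part with $\vartheta_v$. This gives homeomorphisms
$$N(\Sigma_-\cup\{p\}\cup\Sigma_+)|_V\ \cong\ N(\Sigma_-\cup\{p\})|_V\times N^b(\Sigma_+).\tag{7}$$
They are natural in the possibly empty chains $\Sigma_-\subset P_{<p}$ and $\Sigma_+\subset P_{>p}$.

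Put $U=\pi_{\{p\}}^{-1}(V)$, an open neighbourhood of $x$. Put $Z=U\cap X_p$, and let $L=\langle N^b\rangle$, a $P_{>p}$-space. For $(t,a)\in U$ write
$$s=\sum_{q>p}t_q<1,\qquad t=(1-s)t^-+st^+,$$
where $t^-\in|P_{\le p}|$ and, if $s>0$, $t^+\in|P_{>p}|$. Split $a=(a^-,a^+)$ by (7). We obtain a stratum-preserving bijection
$$U\to Z\times C(L),\qquad(t,a)\mapsto\big((t^-,a^-),\ [(t^+,a^+),s]\big),$$
where $s=0$ gives the cone point.

A map into $C(L)$ is continuous exactly when its height $s$ is continuous and its $L$-component is continuous where $s>0$. The functions $s$ and $t^-$ are continuous, and $t^+$ is continuous where $s>0$. By naturality of (7), the maps $\pi_\Sigma$ of both components are continuous. So the bijection is continuous.

For the inverse, the coordinates $(1-s)t^-_q$ and $st^+_q$ are continuous, the latter because $t^+_q\le1$. On $U$, each $\pi_\Sigma$ factors through $\pi_{\Sigma\cup\{p\}}$. By (7), this map is continuous on its domain in $Z\times C(L)$. Hence $U$ is a chart of type $p$, and $X\in\mathbf{Con}_P$.

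**Step 5: the exit-path category.** By Lemma 3.2 and (6), naturally in $\Sigma$,
$$\mathrm{Fun}_{/P}(\Sigma,\mathrm{Exit}X)=\mathrm{Map}_P(|\Sigma|,X)\simeq\mathrm{Sing}\,N(\Sigma)\simeq\mathrm{Fun}_{/P}(\Sigma,\mathcal C).$$
By (Q1), $\mathrm{Exit}(X)\simeq\mathcal C$ in $\mathrm{Str}_P$. This proves Theorem 2. Together with Theorem 3 for $g=\mathrm{id}$, it proves Theorem 1. ∎

## 9. Consequences and limits

*Proof of Corollary 4.* Part 1 follows from Theorem 1 and the last sentence of (Q1).

For part 2, the category $\mathcal M$ has cylinders, so its localization at stratified homotopy equivalences is its coherent nerve [HA, 1.3.4.7]. By Theorems 1 and 3, $\mathrm{Exit}$ on this ∞-category has the fully faithful left adjoint $\mathrm{Str}_P\simeq\mathbf{Con}_P\subset\mathcal M$. It is therefore the localization at the maps that it inverts. By (Q1), these are the weak equivalences on strata and links.

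For part 3, let $X\in\mathbf{Con}_P$ and $p<q$. There is an exit path from $X_p$ to $X_q$ exactly when $X_p\cap\overline{X_q}\ne\emptyset$; for the nontrivial direction, use a ray in a chart. Connected ANRs are path connected. So $X$ is reduced exactly when $P$ is the poset of isomorphism classes of $\mathrm{Exit}(X)$.

In that case, for $Y\in\mathbf{Con}_Q$, every functor $\mathrm{Exit}(X)\to\mathrm{Exit}(Y)$ covers a unique map $g\colon P\to Q$. Taking the disjoint union of Theorem 3 over all $g$ proves full faithfulness. An ∞-category is layered exactly when its isomorphism classes form a poset over which it is conservative. So Theorem 2 identifies the essential image.

For part 4, a $C^0$-stratified space is paracompact Hausdorff and locally of the form $\mathbb R^i\times C(L)$, with $L$ a compact $C^0$-stratified space of lower dimension. By induction it is locally metrizable, and hence metrizable. Its strata are topological manifolds, and hence ANRs. So part 3 applies. ∎

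**Example 9.1.** Let $P=\{0<1\}$. Let $\mathcal C$ be the poset with a least element over $0$ and countably infinitely many incomparable elements over $1$. Then $J=|\mathcal C|_w$ is an infinite wedge of intervals. The simplicial set $S_PJ$ is a quasicategory, since it is the union of the exit-path categories of the finite subwedges. By (Q2) it is equivalent to $\mathcal C$.

*No $P$-map $f\colon X\to J$ from a conical space induces an equivalence of exit-path categories.*

Suppose that $f$ does. Choose $x=(z,*)\in X_0$ in a chart $Z\times C(L)$. For each $n\ge1$ there is an exit path from $x$ whose image under $f$ enters the $n$th interval. An initial segment of this path lies in the chart. It yields $l_n\in L$ such that $x_n=(z,[l_n,2^{-n}])$ lies in the same path component of $X_1$ as the end of the path. So $f(x_n)$ lies in the $n$th interval and differs from the wedge point. Such a sequence cannot converge to the wedge point in the weak topology. But $x_n\to x$, a contradiction.

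This has two consequences.

* No conical model of $\mathcal C$ is stratified homotopy equivalent to a cofibrant object of [Wa]. Otherwise the equivalence with the fibrant object $J$ would be realized by a map.
* Theorem 3 is false without metrizability of $Y$. Take $Y=J$ and let $X$ be the model of $\mathcal C$ given by Theorem 2.

Local compactness cannot be required in Theorem 2 either. For any model $X\in\mathbf{Con}_P$ of $\mathcal C$, choose the $l_n$ as above, one for each component of $X_1$. If $X$ were locally compact, the points $(z,[l_n,\varepsilon])$ would accumulate in $X_1$ for small fixed $\varepsilon$. This is impossible, because the components of the ANR $X_1$ are open.
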